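\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\MRes}{\textup{M-Res}}
\newcommand{\QRes}{\textup{Q-Res}}
\newcommand{\QURes}{\textup{QU-Res}}
\newcommand{\LDQRes}{\textup{LD-Q-Res}}
\newcommand{\LQURes}{\textup{LQU-Res}}
\newcommand{\LQUplus}{\textup{LQU$^+$-Res}}
\newcommand{\IR}{\textup{IR}}
\newcommand{\IRM}{\textup{IRM}}
\newcommand{\EqChain}{\textup{EqChain}}
\newcommand{\OrChain}{\textup{OrChain}}
\newcommand{\ol}{\overline}

\title{Implication chains show the power and the limits\\ of QBF Merge Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merge Resolution ($\MRes$) is a proof system for false QBFs whose lines carry
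partial strategies. Mahajan and Sood proved that it has an exponential
advantage over both $\LQUplus$ and $\IRM$. Their proof uses two formula
families and rests on two earlier lower bounds, one of which needs the
hardness of parity for bounded-depth circuits. We give a direct proof with one
family, a chain of implications with $6n$ clauses of width at most four. Its
$\MRes$ refutation has $12n-1$ lines, and a single induction shows that both
$\LQUplus$ and $\IRM$ need $2^n$ lines.

A second chain, with one universal variable, is easy for $\QRes$ and hard for
$\MRes$. This reproves the incomparability of $\MRes$ with $\LQURes$ and
$\LQUplus$, and extends it to $\QRes$, $\LDQRes$, $\IR$ and $\IRM$, answering
a question of Mahajan and Sood. The same chain shows that $\MRes$ is not
closed under restrictions and that weakening makes it exponentially stronger.
No proof in this paper relies on an earlier lower bound or simulation.
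\end{abstract}

\section{Introduction}

Solvers for quantified Boolean formulas (QBFs) are analysed through extensions
of resolution, and these come in two kinds. Reduction-based systems start from
$\QRes$ \cite{KKF95}. Allowing universal pivots gives $\QURes$ \cite{Gel12},
and allowing the two literals of a universal variable $u$ to merge into a
symbol $u^*$ gives $\LDQRes$ \cite{ZM02,BJ12}. The systems $\LQURes$ and
$\LQUplus$ allow both \cite{BWJ14}. Expansion-based systems, such as $\IR$ and
its extension $\IRM$ with merging, record universal values in annotations on
the existential literals \cite{BCJ19}.

A star records that the value of $u$ depends on earlier variables, but it does
not record how. For this reason it blocks some sound inferences. Beyersdorff,
Blinkhorn and Mahajan \cite{BBM21} introduced Merge Resolution ($\MRes$),
which replaces the star by a branching program and permits the inference when
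the two programs are isomorphic. Mahajan and Sood \cite{MS24} proved that this
pays off: $\MRes$ has an exponential advantage over $\IRM$ and over
$\LQUplus$, and hence over $\LDQRes$.

Their proof, the simplest that we know of, treats the two systems separately.
For $\IRM$ it modifies the KBKF-lq formulas of \cite{BWJ14}, and for
$\LQUplus$ it modifies the QUParity formulas of \cite{BCJ19}. In each case it
builds a short $\MRes$ refutation, and then uses closure under restrictions to
import a lower bound from \cite{BCJ19}. The bound for QUParity depends in turn
on strategy extraction and on the circuit lower bound for parity \cite{Has86}.
To conclude that $\MRes$ is incomparable with $\LQURes$ and $\LQUplus$, a
third lower bound is imported, from \cite{BBMPS24}.

In this paper we prove the same theorem from the inference rules alone. We
take a chain of $3n$ implications, and guard them by the conditions
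$u_1=x_1,\dots,u_n=x_n$, repeated three times. $\MRes$ removes each guard in
one step and then walks along the chain. The other systems cannot carry a star
for $u_i$ across a second guard on $u_i$. So they have to cross the middle
third of the chain separately for each of the $2^n$ assignments. One induction
makes this precise for both systems; see Theorem~\ref{thm:main}.

For the converse direction we use a second chain, which is easy already for
tree-like $\QRes$; see Theorem~\ref{thm:incomparable}. Whether $\MRes$
simulates $\LDQRes$ or $\IRM$ was left open in \cite{MS24}, and we are not
aware of an earlier answer. This chain also gives short proofs of two further
results of \cite{MS24}, that $\MRes$ is unnatural and that weakening adds
power to it; see Theorem~\ref{thm:unnatural}. We do not revisit the results of
\cite{MS24} on regular refutations and on extended Frege, which play no part
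in the main theorem.

Several ingredients have precedents. The guards come from the Equality
formulas \cite{BBH19}. Schleitzer and Beyersdorff \cite{SB23} obtain hard QBFs
by attaching such gadgets, on fresh variables, to simple contradictions,
implication chains among them. The Squared-Equality formulas of \cite{BBM21}
reuse guards in order to exploit isomorphic programs, and arranging for stars
to block later steps is the idea behind the hard formulas of
\cite{BWJ14,BCJ19}. Following one assignment through a refutation is a
standard technique, and intervals of axioms are tracked in \cite{BBMPS24}. Our
second chain is close in spirit to the Completion Principle \cite{JM15}, which
is hard for regular $\MRes$ \cite{BBMPS24}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. All QBFs are in prenex conjunctive normal form,
and ``left'' and ``right'' refer to the quantifier prefix. A refutation is a
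derivation of the empty clause $\Box$, and its size is its number of lines. A
system $P$ \emph{simulates} $Q$ if $Q$-refutations can be turned into
$P$-refutations with polynomial blow-up. Two systems are \emph{incomparable}
if neither simulates the other.

\subsection{The proof systems \texorpdfstring{$\LQUplus$ and $\IRM$}{LQU+-Res and IRM}}

We follow the presentation in \cite{BCMS17}. A line of $\LQUplus$ is a clause,
in which a universal variable may occur as $u$, as $\ol u$, or as the merged
literal $u^*$. The rules are as follows.
\begin{itemize}
\item \emph{Axiom:} Any clause of the formula.
\item \emph{Reduction:} Delete $u$, $\ol u$ or $u^*$ from a clause that has no
existential variable right of $u$.
\item \emph{Resolution:} From $C_0\vee z$ and $C_1\vee\ol z$, where the pivot
$z$ is existential or universal, derive $C_0\vee C_1$. A variable $v$ common
to $C_0$ and $C_1$ must occur in both as the same unmerged literal, unless it
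is universal and right of $z$. In that case, any other pair of literals on $v$
is replaced by $v^*$.
\end{itemize}
The systems $\QRes$, $\QURes$, $\LDQRes$ and $\LQURes$ are subsystems of
$\LQUplus$. All of them contain $\QRes$, which has neither universal pivots
nor merged literals.

A \emph{label} is a partial map from the universal variables to $\{0,1,*\}$.
Two labels are \emph{compatible} if they are equal and star-free on their
common domain. A line of $\IRM$ is a clause of labelled existential literals
$\ell^\sigma$, where $\sigma$ is defined only on variables left of $\ell$. To
\emph{instantiate} a clause by a label $\tau$, add to each $\ell^\sigma$ the
entries of $\tau$ on those variables left of $\ell$ where $\sigma$ is
undefined. The rules are as follows.
\begin{itemize}
\item \emph{Axiom:} Take the existential literals of a clause of the formula,
and instantiate by the assignment that falsifies its universal literals.
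\item \emph{Instantiation:} Instantiate a clause by a star-free label.
\item \emph{Merging:} Replace $\ell^\sigma\vee\ell^\tau$, where $\sigma$ and
$\tau$ have the same domain, by one copy of $\ell$. Its label keeps the
entries on which $\sigma$ and $\tau$ agree, and has $*$ at the others.
\item \emph{Resolution:} From $C_0\vee z^{\sigma_0}$ and
$C_1\vee\ol z^{\,\sigma_1}$, with $\sigma_0,\sigma_1$ compatible, derive the
union of $C_0$ instantiated by $\sigma_1\setminus\sigma_0$ and $C_1$
instantiated by $\sigma_0\setminus\sigma_1$.
\end{itemize}
The system $\IR$ is the subsystem without merging, in which the two pivot
labels must be equal.

\subsection{The Merge Resolution proof system}

We use the formulation in \cite{BBMPS24,MS24}. A line of $\MRes$ consists of a
clause of existential literals and a \emph{merge map} $M^u$ for each universal
variable $u$. A merge map is a branching program with numbered nodes, which
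queries existential variables left of $u$ and has leaves marked $0$, $1$ or
$*$. It is \emph{simple} if it is a single leaf, \emph{trivial} if this leaf
is $*$, and \emph{complex} if it is not simple. Two maps are
\emph{isomorphic} if they differ only in the numbering of nodes.
\begin{itemize}
\item \emph{Axiom:} Take the existential literals of a clause of the formula.
The map $M^u$ is a leaf, with any number. It is marked $0$, $1$ or $*$
according as the clause contains $u$, $\ol u$ or neither.
\item \emph{Resolution:} From lines with clauses $C_0\vee z$ and
$C_1\vee\ol z$ and maps $M^u_0$ and $M^u_1$, derive $C_0\vee C_1$. For each
$u$, one of the following must hold.
\begin{enumerate}
\item One of $M^u_0,M^u_1$ is trivial, and $M^u$ is the other.
\item $M^u_0$ and $M^u_1$ are isomorphic, and $M^u=M^u_0$.
\item $z$ is left of $u$, and $M^u$ queries $z$ at a new node, continuing with
$M^u_0$ if $z=0$ and with $M^u_1$ if $z=1$. Nodes with the same number in the
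two maps must be identical, and are shared.
\end{enumerate}
\end{itemize}

\subsection{Chains and \texorpdfstring{$\alpha$}{alpha}-lines}

The \emph{chain of length $m$} has variables $t_1,\dots,t_{m-1}$ and clauses
\[
T_j=\ol{t_{j-1}}\vee t_j\qquad(j\in[m]).
\]
Here and below, the literals $\ol{t_0}$ and $t_m$ are to be omitted. Resolving
$T_1,\dots,T_m$ in order gives $\Box$.

All our formulas have three quantifier blocks $\exists\,\forall\,\exists$, and
the $t$ variables form the last block. Let $\alpha$ be an assignment to the
first block. In any of the systems above, an \emph{$\alpha$-line} is a line
whose first-block literals are all false under $\alpha$. The last line of a
refutation is an $\alpha$-line. If an $\alpha$-line is derived by resolution
on a first-block variable, then the antecedent whose pivot literal is false
under $\alpha$ is an $\alpha$-line. If it is derived in any other way, then
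all its antecedents are $\alpha$-lines.

\section{Power and limits of Merge Resolution}

\subsection{Advantage over \texorpdfstring{$\IRM$ and $\LQUplus$}{IRM and LQU+-Res}}

In this subsection the chain has length $3n$, and the subscripts of $x$, $u$
and $\alpha$ are read modulo $n$.

\begin{defi}
$\EqChain_n$ is the QBF with prefix
$\exists x_1,\dots,x_n\ \forall u_1,\dots,u_n\ \exists t_1,\dots,t_{3n-1}$
and, for each $j\in[3n]$, the two clauses
\[
T_j\vee x_j\vee u_j,\qquad\qquad T_j\vee\ol{x_j}\vee\ol{u_j}.
\]
These two clauses form \emph{link $j$}.
\end{defi}

The formula is false, since playing $u_i=x_i$ for all $i$ reduces it to the
chain.

\begin{lem}\label{lem:eq-upper}
$\EqChain_n$ has a tree-like $\MRes$ refutation of size $12n-1$.
\end{lem}
\begin{proof}
Resolve the two axioms of link $j$ on $x_j$. This gives $T_j$, with the map
``if $x_j=0$ then $0$ else $1$'' for $u_j$ and trivial maps for the other
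variables. Now resolve $T_1,\dots,T_{3n}$ in order. All non-trivial maps for a
given $u_i$ in these lines are isomorphic, so no step is blocked. There are
$6n$ axioms and $3n+(3n-1)$ resolutions.
\end{proof}

To treat the other two systems together, we label the $t$-literals in
$\LQUplus$ too. Every $t$-literal of a clause gets the label that maps $u_i$
to $0$, $1$ or $*$ if the clause contains $u_i$, $\ol{u_i}$ or $u_i^*$
respectively. Since the $t$ variables are right of all the $u_i$, a resolution
on a $t$ variable then obeys the same rule in both systems:
\begin{quote}
The labels $\sigma_0,\sigma_1$ of the two pivot literals are compatible. Every
other $t$-literal of an antecedent is instantiated by those entries of the
opposite pivot label that lie outside the domain of its own antecedent's pivot
label.
\end{quote}
We call $\sigma_0\cup\sigma_1$ the \emph{label of the step}. We view
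$\alpha\in\{0,1\}^n$ both as the assignment $x_i=\alpha_i$ and as the label
$u_i\mapsto\alpha_i$.

\begin{lem}\label{lem:eq-lower}
Let $\Pi$ be a refutation of $\EqChain_n$ in $\IRM$ or in $\LQUplus$. For
every $\alpha\in\{0,1\}^n$, some resolution on a $t$ variable in $\Pi$ has
label $\alpha$.
\end{lem}
\begin{proof}
Fix $\alpha$. A \emph{blur} of a star-free label $\rho$ is obtained by
replacing zero or more of its values by $*$; this is the order on annotations
used in \cite{BCMS17}. A \emph{span} of a line is a triple $(a,b,\rho)$, with
$0\le a<b\le 3n$ and $\rho$ a star-free label, such that
\begin{itemize}
\item $\rho(u_j)=\alpha_j$ for all $j$ with $a<j\le b$, and
\item the line contains $\ol{t_a}$ and $t_b$, each labelled by a blur of
$\rho$.
\end{itemize}
We fix two such literals and call them the \emph{ends} of the span. There is
no left end if $a=0$, and no right end if $b=3n$. An end is \emph{stuck} if
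its label has a star at $u_j$ for some link $j$ beyond it, that is, $j\le a$
for the left end and $j>b$ for the right end. The span is \emph{good} if
\[
a\ge n,\qquad\text{or}\qquad b\le 2n,\qquad\text{or}\qquad
\text{it has a stuck end.}
\]
A good span has at least one end, so $\Box$ has no good span. Suppose that no
step has label $\alpha$. We reach a contradiction by showing, by induction
along $\Pi$, that every $\alpha$-line has a good span.

\emph{Axioms.} An axiom from link $j$ that is an $\alpha$-line has the good
span $(j-1,j,\{u_j\mapsto\alpha_j\})$.

\emph{Steps that keep both ends.} Suppose that an antecedent has a good span,
and that the step does not have one of its ends, or a universal variable, as
pivot. The step is not a reduction, since the antecedent contains a
$t$-literal. Each remaining rule changes the labels of the ends only by
starring old entries and adding new ones. The new entries are the same at both
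ends, because the two labels have the same domain. Add these entries to
$\rho$, with $0$ in place of $*$. This gives a span of the derived line with
the same $a$ and $b$, and a stuck end is still stuck. So the good span
survives. This settles all one-antecedent rules and all resolutions on $x$
variables.

\emph{Resolution on $u_i$.} Both antecedents are $\alpha$-lines. Take the one
whose label maps $u_i$ to $1-\alpha_i$. Its good span has
$\rho(u_i)=1-\alpha_i$, so none of the links $a+1,\dots,b$ contains $u_i$.
Hence we may delete $u_i$ from $\rho$ and from the label, and no star is lost.
Apart from this deletion the step only stars and adds entries, so the good
span survives as before.

\emph{Resolution on $t_b$.} Both antecedents are $\alpha$-lines. We are done
unless each of the two good spans has the pivot literal as an end. So let the
spans be $(a,b,\rho_0)$ and $(b,c,\rho_1)$, and let their inner ends $t_b$ and
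$\ol{t_b}$ have labels $\sigma_0$ and $\sigma_1$. These labels are compatible,
so $\rho=\rho_0\cup\rho_1$ is a label, and the step extends the labels of the
outer ends to blurs of $\rho$. Thus $(a,c,\rho)$ is a span of the resolvent.
We check that it is good.

A stuck outer end stays stuck. Suppose that the inner end $t_b$ is stuck, say
$\sigma_0(u_j)=*$ with $j>b$. By compatibility, $u_j$ is outside the domain of
$\sigma_1$, which is the domain of $\rho_1$. Therefore $j>c$. So the right end
$t_c$ exists, receives the star at $u_j$, and is stuck. Symmetrically, if
$\ol{t_b}$ is stuck, then $\ol{t_a}$ exists and becomes stuck.

Hence, if the new span is not good, then $a<n$, $c>2n$, and neither old span
has a stuck end. Since the old spans are good, $n\le b\le 2n$. So every $u_i$
occurs both in a link $j\le b$ and in a link $j>b$. As the inner ends are not
stuck, $\sigma_0$ and $\sigma_1$ have no stars at all, and the step has label
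$\rho$. But the links $a+1,\dots,c$ contain every $u_i$, so $\rho=\alpha$.
This contradicts our supposition.
\end{proof}

\begin{thm}\label{thm:main}
$\EqChain_n$ has $\MRes$ refutations of size $O(n)$, and requires size at
least $2^n$ in $\IRM$ and in $\LQUplus$. In particular, none of $\IRM$,
$\LQUplus$, $\LQURes$ and $\LDQRes$ simulates $\MRes$.
\end{thm}
\begin{proof}
The upper bound is Lemma~\ref{lem:eq-upper}. A step has only one label, so
Lemma~\ref{lem:eq-lower} gives $2^n$ different steps.
\end{proof}

\subsection{Incomparability}

$\MRes$ has no reduction rule, so its maps retain information that $\QRes$ is
free to forget. Our second family exploits this. From now on the chain has
length $n\ge2$.

\begin{defi}
$\OrChain_n$ is the QBF with prefix
$\exists p_1,q_1,\dots,p_n,q_n\ \forall u\ \exists t_1,\dots,t_{n-1}$ and, for
each $j\in[n]$, the clauses
\[
A_j=p_j\vee q_j\vee u,\qquad T_j\vee\ol{p_j}\vee\ol u,\qquad
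T_j\vee\ol{q_j}\vee\ol u .
\]
The last two clauses form \emph{link $j$}.
\end{defi}

The universal player wins by setting $u=0$ if some $p_j\vee q_j$ is false, and
$u=1$ otherwise.

\begin{lem}\label{lem:or-upper}
$\OrChain_n$ has tree-like refutations of size $O(n)$ in $\QRes$ and in $\IR$.
\end{lem}
\begin{proof}
In $\QRes$, reduce $A_j$ to $p_j\vee q_j$, and resolve with the two clauses of
link $j$ to get $T_j\vee\ol u$. Resolve along the chain to get $\ol u$, and
reduce. In $\IR$, the axiom for $A_j$ is already $p_j\vee q_j$, and every
$t$-literal has label $u\mapsto1$. So the same resolutions give $\Box$.
\end{proof}

\begin{lem}\label{lem:or-lower}
Every $\MRes$ refutation of $\OrChain_n$ has size at least $2^n$.
\end{lem}
\begin{proof}
Every axiom contains $u$ or $\ol u$, so no line has a trivial map. Call a line
\emph{plain} if its map is the simple map $1$. A plain line is a link axiom or
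a resolvent of two plain lines. By induction, its clause has the form
\begin{equation}\label{eq:plain}
\ol{t_a}\vee t_b\vee\ol{r_{a+1}}\vee\dots\vee\ol{r_b},
\qquad 0\le a<b\le n,\quad r_j\in\{p_j,q_j\}.
\end{equation}
Fix one of the $2^n$ assignments $\alpha$ that make exactly one of $p_j,q_j$
true for each $j$.

\begin{clm}\label{clm:last}
Let $L$ be an $\alpha$-line that is not plain. Then its map is complex.
Moreover, there is a plain $\alpha$-line $P$ that contains the last variable
queried by this map on input $\alpha$, and all of whose $t$-literals occur in
$L$.
\end{clm}
\begin{proof}
We use induction along the refutation. No axiom $A_j$ is an $\alpha$-line, so
$L$ is a resolvent.

Suppose that the pivot is in the first block. Let $L'$ be the antecedent whose
pivot literal is false under $\alpha$; its $t$-literals occur in $L$. If $L'$
is plain, then the map of $L$ was built by case~(3). On input $\alpha$ it
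queries just the pivot, so $P=L'$ works. If $L'$ is not plain, then the map of
$L$ is isomorphic to that of $L'$, or enters it after one query on input
$\alpha$. Either way it has the same last query, and the line $P$ for $L'$
works.

Suppose that the pivot is $t_b$. Both antecedents are $\alpha$-lines, and
case~(2) applies. So neither is plain, and their maps have the same last
query $r\in\{p_j,q_j\}$ as the map of $L$. Let $P_0$ and $P_1$ be the plain
lines for the antecedents with pivot literals $t_b$ and $\ol{t_b}$
respectively. Both contain $\ol r$. By \eqref{eq:plain}, $t_b\in P_0$ implies
$j\le b$, while $\ol{t_b}\in P_1$ implies $j>b$. So one of $P_0,P_1$ avoids
the pivot literal of its antecedent, and this one works for $L$.
\end{proof}

The last line is either plain or covered by Claim~\ref{clm:last}. So the
refutation has a plain $\alpha$-line without $t$-literals. By
\eqref{eq:plain}, its clause is $\ol{r_1}\vee\dots\vee\ol{r_n}$, where every
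$r_j$ is true under $\alpha$. This clause determines $\alpha$, so there are at
least $2^n$ lines.
\end{proof}

\begin{thm}\label{thm:incomparable}
$\MRes$ is incomparable with each of $\QRes$, $\QURes$, $\LDQRes$, $\LQURes$,
$\LQUplus$, $\IR$ and $\IRM$. All these separations are exponential.
\end{thm}
\begin{proof}
Each of these systems is contained in $\LQUplus$ or $\IRM$, so
Theorem~\ref{thm:main} gives one direction. Each contains $\QRes$ or $\IR$, so
Lemmas~\ref{lem:or-upper} and~\ref{lem:or-lower} give the other.
\end{proof}

\section{Weakenings and unnaturalness}

Two weakening rules for $\MRes$ are defined in \cite{BBM21}.
\emph{Existential weakening} adds an existential literal, whose complement is
absent, to the clause of a line. \emph{Strategy weakening} replaces a trivial
map by $0$ or $1$. A proof system is \emph{natural} \cite{BKS04} if assigning
values to some existential variables increases the minimum refutation size at
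most polynomially.

Existential weakening lets us give neighbouring links of $\OrChain_n$
isomorphic maps. It can also be imitated by auxiliary variables, a device that
we take from the MParity formulas of \cite{MS24}.

\begin{defi}
$\OrChain^+_n$ is obtained from $\OrChain_n$ as follows. Add variables
$w_1,\dots,w_n$ to the first block, and add the literal $w_1$ to every link
clause. Add the clauses $\ol{w_i}$ for $i\in[n]$, and the clauses
$\ol{w_i}\vee\ol{p_i}\vee w_{i+1}$ and $\ol{w_i}\vee\ol{q_i}\vee w_{i+1}$ for
$i\in[n-1]$.
\end{defi}

\begin{lem}\label{lem:weak}
There are refutations of size $O(n^2)$ of $\OrChain_n$ in $\MRes$ with
existential weakening, and of $\OrChain_n^+$ in $\MRes$.
\end{lem}
\begin{proof}
Suppose that we have lines $(C\vee\ol{p_i},M)$ and $(C\vee\ol{q_i},M)$ with
the very same map $M$. Resolving $A_i$ with the first, and the result with the
second, gives $(C,M[i])$. Here $M[i]$ is the map ``if $q_i=1$ then $M$, else
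if $p_i=1$ then $M$, else $0$'', with one shared copy of $M$. Call this
\emph{step $i$}. Give the leaves of all link axioms the same number, and the
leaves of the other axioms distinct numbers. Let $N_0$ be the map $1$, and
define $N_i=N_{i-1}[i]$ up to isomorphism.

First, for each $j$ and each $D\in\{T_j\vee\ol{p_j},\,T_j\vee\ol{q_j}\}$, we
derive $(D,N_{j-1})$ in $O(n)$ lines. In $\OrChain_n$, start from $(D,N_0)$.
For $i=1,\dots,j-1$, weaken the current line once by $\ol{p_i}$ and once by
$\ol{q_i}$, and apply step $i$. In $\OrChain_n^+$, start from
$(D\vee w_1,N_0)$. In place of the two weakenings, resolve
$(D\vee w_i,N_{i-1})$ with the two auxiliary clauses containing
$\ol{w_i}\vee w_{i+1}$, whose maps are trivial. Step $i$ then gives
$(D\vee w_{i+1},N_i)$. At the end, resolve with $\ol{w_j}$.

Next we derive $(t_j,N_j)$ for $j=1,\dots,n$. For $j=1$, apply step $1$ to the
two lines obtained for link $1$. For $j>1$, resolve $(t_{j-1},N_{j-1})$ with
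each of the two lines obtained for link $j$. Case~(2) applies, and both
resolvents keep the map of the first antecedent. So step $j$ can be applied to
them. For $j=n$ the resulting clause is $\Box$.
\end{proof}

\begin{thm}\label{thm:unnatural}
With or without strategy weakening, $\MRes$ is unnatural, and does not
simulate $\MRes$ with existential weakening.
\end{thm}
\begin{proof}
Strategy weakening never applies in a derivation from $\OrChain_n$, since no
map is trivial. So Lemma~\ref{lem:or-lower} holds with this rule as well.
Setting all $w_i$ to $0$ turns $\OrChain^+_n$ into $\OrChain_n$. Both
statements now follow from Lemma~\ref{lem:weak}.
\end{proof}

\section{Conclusion and future work}

Two chains of linear size separate $\MRes$, in both directions, from every
system between $\QRes$ and $\LQUplus$ and from every system between $\IR$ and
$\IRM$. The first works because a star cannot cross a repeated guard. The
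second works because isomorphic maps make the same last query.

Existential weakening makes the second chain easy, so our lower bound does not
extend to $\MRes$ with that rule. We do not know whether this stronger system
simulates $\QRes$. The question from \cite{MS24} of whether it is natural is
also not settled here.

\end{document}
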